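# The minimum manipulating coalition size for positional rules under IC behaviour: optimal error bounds for any number of candidates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pritchard and Wilson found the limiting distribution of the smallest coalition able to manipulate a positional voting rule under Impartial Culture, for a fixed rule and a fixed number of candidates. We replace their limit theorem by an estimate valid for every rule, every number $m$ of candidates, every number $n$ of voters and every coalition size. Once a supply constraint is added to their linear program, the error of the normal approximation is of order exactly $\min\{1,\sqrt{\log m}/(\sigma_w\sqrt n)\}$, with absolute constants, where $\sigma_w$ is the standard deviation of the score vector. Consequences include the optimal rate in the original theorem, the leading constant for small coalitions, and an exponential limit law for many candidates.

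*Key words and phrases:* scoring rule, coalitional manipulation, Impartial Culture, Berry–Esseen bound, Stein's method, linear programming.

*JEL Classification Numbers:* D71, D72.

## 1. Introduction

By the theorem of Gibbard and Satterthwaite [9, 15], no non-dictatorial voting rule with three or more possible outcomes is immune to strategic voting. Rules must therefore be compared by degree, and one natural measure is the number of voters that a manipulation requires. Under the Impartial Culture (IC) model, where rankings are independent and uniformly distributed, this number is a random variable $MCS$.

Pritchard and Wilson [13], following Pritchard and Slinko [12], found its limit law for positional rules. For a fixed number $m$ of candidates and a fixed score vector $w$, they showed that $P(MCS\le v\sqrt n)$ tends to a computable limit $g_w(v)$ as the number $n$ of voters grows. Their argument gives no rate. It also needs a plentiful supply of voters of each of the $m!$ types, so it does not reach elections with many candidates.

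Later work has widened the class of rules while keeping $m$ fixed. Mossel, Procaccia and Rácz [10] proved that related limits exist and are smooth for generalized scoring rules. Xia [17] showed that $P(MCS\le k)$ has order $\min\{1,k/\sqrt n\}$ for many rules, without identifying the constants. Durand, de Panafieu and Perarnau [7] treated instant-runoff voting with coalitions of unrestricted size. At the other extreme, Dey and Narahari [6] fixed $n$, let $m$ grow, and studied manipulation by additional voters. We know of no earlier limit law for $MCS$ in which both $m$ and $n$ grow.

Our notation is as follows. There are $m\ge3$ candidates and $n$ IC voters. Voter $v$ awards $\sigma_v(\alpha)=w_i$ points to the candidate $\alpha$ whom she ranks $i$th, where $1=w_1\ge\dots\ge w_m=0$. The entries of $w$ have mean $\bar w$ and variance $\sigma_w^2$. Scores are always centred:
$$S_\alpha=\sum_v(\sigma_v(\alpha)-\bar w),\qquad \sum_\alpha S_\alpha=0 .$$
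Write $\rho_j(x)$ for the $j$th largest coordinate of $x$. The sincere winner is $a$ and the runner-up is $b$. The margin of victory is $X=\rho_1(S)-\rho_2(S)$, and $Y=-\rho_2(S)$ is the amount by which $b$ falls short of the average.

We define $MCS$ as the least number of voters who all prefer some candidate $\beta$ to $a$ and can elect $\beta$ by changing their ballots. It is $\infty$ if there is no such coalition. Ties may be broken in any way. Put
$$s^2=\frac{m}{m-1}\,n\sigma_w^2,\qquad L=\log m,\qquad \varepsilon=\frac{\sqrt L}{s},\qquad \bar N=\frac{n}{m(m-1)} .$$
Let $Z$ be a standard normal vector indexed by the candidates, with average $\bar Z$. Then $S^*=s(Z-\bar Z\mathbf 1)$ has the same covariance as $S$. A star indicates a quantity computed from $S^*$ in place of $S$.

Let $Q(x,y)$ be the value ($\infty$ if infeasible) of the linear program
$$
\begin{aligned}
\min\ &\sum_{i<j}z_{ij}\\
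\text{s.t. }&\sum_{i<j}(1-w_i+w_j)z_{ij}\ge x,\qquad \sum_{i<j}(1-w_i)z_{ij}\ge y,\\
&0\le z_{ij}\le\bar N\qquad(1\le i<j\le m).
\end{aligned}\tag{1}
$$
If the bounds $z_{ij}\le \bar N$ are dropped, only the variables $z_{i,i+1}$ are needed, and we recover program (4) of [13]. Calling its value $Q_0$, we have $g_w(v)=P(Q_0(X^*,Y^*)\le v\sqrt n)$.

Our main result, Theorem 11, states that there are absolute constants $c,C>0$ such that, for all $m$, $n$ and $w$,
$$c\min\{1,\varepsilon\}\ \le\ \sup_{k\ge0}\big|P(MCS\le k)-P(Q(X^*,Y^*)\le k)\big|\ \le\ C\varepsilon .$$
For Borda's rule, for example, the approximation remains valid as long as $\log m=o(n)$.

Section 2 develops the normal approximation for the two leading scores. Section 3 shows that (1) describes the manipulation problem. Section 4 combines these results and draws consequences. Section 5 compares the rules, and Section 6 concludes.

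Throughout, $c$ and $C$ are positive absolute constants, and $A\lesssim B$ means $A\le CB$.

## 2. Normal approximation for the leading scores

Put $\kappa=m/(m-1)$ and $\tau=s\sqrt\kappa$, and define
$$z=\frac{\kappa\rho_1(S)}{\tau},\qquad u=\frac1\tau\Big(\rho_2(S)+\frac{\rho_1(S)}{m-1}\Big).$$
Thus $\tau u\ge0$ is the lead of $b$ over the average of the losing candidates, and
$$X=\tau(z-u),\qquad Y=\tau(z/m-u).$$

Let $\phi$ and $\bar\Phi$ be the standard normal density and upper tail, and let $H=\phi/\bar\Phi$. We use the standard facts that $0<H'<1$ and that $\max\{y,(1+y)/3\}\le H(y)\le1+y$ for $y\ge0$. For $t,u\ge0$ put
$$q_t(u)=\frac{\bar\Phi(u+t)}{\bar\Phi(u)}=\exp\Big(-\int_u^{u+t}H\Big).$$

**Proposition 1.**

(a) $P(Y^*\ge-s\sqrt L/2)\lesssim \exp(-cm^{1/3})$. Also $E(u^*)^2\lesssim L$ and $E(1+u^*)^{-2}\lesssim1/L$.

(b) Given $u^*$, the variable $z^*$ is standard normal conditioned to exceed $u^*$. Hence $P(X^*>\tau t\mid u^*)=q_t(u^*)$. The density of $X^*$ at $y$ is $\lesssim\varepsilon e^{-c\varepsilon y}$.

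(c) For fixed $J$ with $3\le J\le m$, we have $P(\rho_2(S^*)-\rho_J(S^*)\le y)\le C_J(\varepsilon y)^{J-2}$.

*Proof.* (a) Since $\bar\Phi(\sqrt L)\ge cm^{-2/3}$, we have $P(\rho_2(Z)\le\sqrt L)\le m(1-cm^{-2/3})^{m-1}$. Also $P(\bar Z>\sqrt L/2)\le e^{-m/8}$. This gives the first bound. Outside the exceptional event, $u^*\ge\sqrt L/3$. The remaining bounds follow from this and $E\|Z\|_\infty^2\lesssim L$.

(b) Fix a candidate $\alpha$. The variable $\kappa S^*_\alpha/\tau$ is standard normal, and is independent of the deviations of the other scores from their own average. Candidate $\alpha$ wins exactly when this variable exceeds $1/\tau$ times the largest such deviation. This proves the first two assertions.

Since $q_t(u)\le e^{-tu-t^2/2}$, the density of $X^*/\tau$ at $t$ is
$$E[H(u^*+t)q_t(u^*)]\lesssim E\big[(1+u^*)e^{-tu^*-t^2/4}\big]\lesssim\sqrt L\,\big(e^{-t\sqrt L/3}+m^{-1}e^{-t^2/4}\big).$$
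Finally, $m^{-1}e^{-t^2/4}\le e^{-t\sqrt L}$.

(c) We may assume $y\le s$. Given $\rho_J(Z)=x$, the $J-1$ larger coordinates are independent normals conditioned to exceed $x$. Each lies within $y/s$ of $x$ with probability at most $(2+|x|)y/s$, and the event requires $J-2$ of them to do so. Now use $E(2+\|Z\|_\infty)^{J-2}\le C_JL^{(J-2)/2}$. ∎

For the rest of this section and the next we assume $\varepsilon\le\varepsilon_0$, a sufficiently small absolute constant. This costs nothing in an upper bound of the form $C\varepsilon$. Since $s^2\le n$, both $s$ and $n$ are then large, and $L\le\varepsilon^2n$.

Our basic operation is to transpose two candidates on one ballot, as in Stein's method for permutations [4, 16]. Write
$$D=D_{v\alpha\beta}=\sigma_v(\alpha)-\sigma_v(\beta),\qquad S'=S-D(e_\alpha-e_\beta),$$
where $e_\alpha$ is a coordinate vector. Let $D^\pm$ be the positive and negative parts of $D$. For $\alpha\ne\beta$ put
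$$T_{\alpha\beta}=\sum_v(D^+)^2,\qquad W_{\alpha\beta}=\sum_vD^3,\qquad \Delta=s^{-2}\max_{\alpha\ne\beta}\big(|T_{\alpha\beta}-s^2|+|W_{\alpha\beta}|\big).$$

**Proposition 2.** We have $\|\Delta\|_2\lesssim\varepsilon$ and $E\|S\|_\infty^2\lesssim s^2L$. For every function $f$ and candidate $\alpha$,
$$
\begin{aligned}
E[S_\alpha f(S)]&=\frac1m\sum_{v,\beta}E\big[D^+(f(S)-f(S'))\big]\\
&=\frac1m\sum_{v,\beta}E\big[D^-(f(S')-f(S))\big]\\
&=\frac1{2m}\sum_{v,\beta}E\big[D(f(S)-f(S'))\big].
\end{aligned}\tag{2}
$$

*Proof.* Each of $T_{\alpha\beta}-s^2$, $W_{\alpha\beta}$ and $S_\alpha$ is a sum of independent centred terms bounded by 1, with variance at most $2s^2$. By Bernstein's inequality and a union bound, the largest of their absolute values has $L^2$ norm $\lesssim s\sqrt L+L\lesssim s\sqrt L$.

For (2), note that $S_\alpha=m^{-1}\sum_{v,\beta}D$. The transposition preserves the law of the profile and sends $(D,S)$ to $(-D,S')$. Hence $E[D^\mp f(S)]=E[D^\pm f(S')]$. ∎

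**Proposition 3.** For $j\in\{1,2\}$ and $t\ge0$,
$$P\big(t\le\rho_j(S)-\rho_{j+1}(S)\le t+1\big)\lesssim\varepsilon .$$

*Proof.* Let $x^{(\alpha)}$ be the $j$th largest coordinate of $x$ other than $x_\alpha$, and put $f_\alpha(x)=\min\{2,(x_\alpha-x^{(\alpha)}-t)^+\}$. Apply the second form of (2) to $f_\alpha$ and sum over $\alpha$.

At most two of the $f_\alpha(S)$ are non-zero, so the left side is at most $4E\|S\|_\infty\lesssim s\sqrt L$. All terms on the right are non-negative, because $f_\alpha$ is non-decreasing in $x_\alpha$ and non-increasing in the other coordinates.

On the event $\mathcal E$ in the statement, the candidate $\alpha$ in $j$th place has $f_\alpha(S')-f_\alpha(S)\ge D^-$ whenever $D<0$. Since $\sum_v(D^-)^2=T_{\beta\alpha}$, the right side is at least $\frac23s^2(P(\mathcal E)-E\Delta)$. ∎

The next proof adapts the interpolation method of Bonis [5] and Fang and Koike [8]. A transposition alters only two scores, and this is what keeps the dependence on $m$ logarithmic.

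**Proposition 4.** Let $h:\mathbf R^m\to\mathbf R$ be positively homogeneous, unchanged by adding multiples of $\mathbf 1$, and 2-Lipschitz for $\|\cdot\|_\infty$. Then $h(S)$ and $h(S^*)$ can be coupled so that $\|h(S)-h(S^*)\|_2\lesssim L$.

*Proof.* We use the following case of [1, Theorem 8.3.1]. Let $(h_t)$ be real random variables with finite second moments and weakly continuous laws. Suppose that for each $g\in C_c^\infty$ the function $Eg(h_t)$ is absolutely continuous with derivative $E[g'(h_t)\zeta_t]$, where $\zeta_t$ does not depend on $g$. Then the quadratic Wasserstein distance between the laws of $h_{t_0}$ and $h_{t_1}$ is at most $\int_{t_0}^{t_1}\|\zeta_t\|_2\,dt$.

Take $Z$ independent of the profile, and put
$$F_t=S+\sqrt tZ,\qquad \lambda_t=\frac{s}{\sqrt{s^2+t}},\qquad h_t=h(\lambda_tF_t).$$
As $t\to\infty$, $h_t\to h(S^*)$ in $L^2$. Also $1-\lambda_L\le L/s^2$, so Proposition 2 gives $\|h_L-h(S)\|_2\lesssim L$. It remains to treat $t\ge L$.

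Since $F_t$ has a density, $h$ is almost surely differentiable there. With $\psi_\alpha=g'(h_t)\partial_\alpha h(F_t)$,
$$\frac d{dt}Eg(h_t)=\frac{\lambda_t}{2(s^2+t)}\sum_\alpha E\Big[\psi_\alpha\Big(\frac{s^2Z_\alpha}{\sqrt t}-S_\alpha\Big)\Big].$$
Apply the third form of (2) for fixed $Z$, and absorb the shift from $S$ to $S'$ into the normal density. With $\gamma=(Z_\alpha-Z_\beta)/\sqrt t$, this gives
$$E[S_\alpha\psi_\alpha]=E\Big[\psi_\alpha\,\frac1{2m}\sum_{v,\beta}D\big(1-e^{-D\gamma-D^2/t}\big)\Big].$$

Let $\eta=(1+2\|Z\|_\infty)/\sqrt t$. As $|D|\le1\le t$, Taylor's theorem gives
$$D\big(1-e^{-D\gamma-D^2/t}\big)=D^2\gamma+D^3(1/t-\gamma^2/2)+O(D^2\eta^3e^\eta).$$
Since $\sum_vD^2=T_{\alpha\beta}+T_{\beta\alpha}$, the factor multiplying $\psi_\alpha$ is
$$\frac{s^2(Z_\alpha-\bar Z)}{\sqrt t}+O\Big(s^2\big[\Delta(\eta+\eta^2)+(1+\Delta)\eta^3e^\eta\big]\Big).$$

Now $\sum_\alpha\partial_\alpha h=0$, so the term in $\bar Z$ contributes nothing, and $\sum_\alpha|\partial_\alpha h|\le2$. The variable $\eta$ is independent of $\Delta$, and each exponential moment of $\|Z\|_\infty/\sqrt L$ is bounded uniformly in $m$. The derivative therefore has the required form, with
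$$\|\zeta_t\|_2\lesssim\lambda_t^3\big(\varepsilon\sqrt{L/t}+(L/t)^{3/2}\big).$$
The integral of this over $t\ge L$ is $\lesssim\varepsilon s\sqrt L+L\lesssim L$. ∎

An error of $L$ points is too large for our purposes, since the margin has density of order $\varepsilon$. However, the conditional law of the margin depends only weakly on $u$, and it suffices to apply the coupling to $u$.

**Theorem 5.** $\sup_y|P(X\le y)-P(X^*\le y)|\lesssim\varepsilon$.

*Remark.* In the high-dimensional central limit theorem for rectangles, the optimal error contains a factor $(\log m)^{3/2}$; see [2]. For the margin the factor is only $(\log m)^{1/2}$.

*Proof.* Fix $t>0$, and write $q=q_t$ and $M=1/H$. Since $q(u)\le e^{-t(1+u)/3}$ and $0<H'<1$,
$$|q'(u)|\le tq(u)\lesssim\frac1{1+u},\qquad |q''(u)|\le(1+t^2)q(u)\lesssim1 .\tag{3}$$
For $u\ge0$ define
$$f(z,u)=\frac{\bar\Phi(\max\{z,u+t\})}{\phi(z)}-q(u)M(z)\quad\text{if }z\ge u,$$
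and $f(z,u)=0$ if $z<u$. This function is continuous. For $z>u$ and $z\ne u+t$ it satisfies
$$zf-f_z=1_{\{z>u+t\}}-q(u),\qquad |zf|+|\nabla f|\lesssim1,\qquad|\nabla^2f|\lesssim1+z .\tag{4}$$

To check the bounds, note that $M$, $M'$, $M''$ and $zM(z)$ are bounded on $[0,\infty)$. With (3), this settles the term $qM$ and the region $z>u+t$. For $z<y:=u+t$, the first term of $f$ is $M(y)e^{-(y^2-z^2)/2}$. Its derivative in $z$ is $z$ times itself, and its derivative in $u$ is $-e^{-(y^2-z^2)/2}$. The bounds follow from $zM(y)\le1$ and $ye^{-(y^2-z^2)/2}\le1+z$. In particular, $f$ is Lipschitz with an absolute constant.

For a vector $x$ with sum zero, put
$$f_\alpha(x)=f\Big(\frac{\kappa x_\alpha}\tau,\ \frac1\tau\Big(\max_{\beta\ne\alpha}x_\beta+\frac{x_\alpha}{m-1}\Big)\Big).$$
This vanishes unless $x_\alpha$ is the unique largest coordinate. Apply the first form of (2) to $f_\alpha$, sum over $\alpha$, and multiply by $\tau/s^2$. Only $\alpha=a$ contributes, so
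$$E[zf(z,u)]=E\Big[\frac{\tau}{ms^2}\sum_{v,\,\beta\ne a}D^+\big(f_a(S)-f_a(S')\big)\Big].\tag{5}$$

Let $\mathcal G$ be the event that $X>2$, $|X-\tau t|>2$ and $\rho_2(S)-\rho_3(S)>1$. By Proposition 3 its complement has probability $\lesssim\varepsilon$.

On $\mathcal G$, a transposition with $D>0$ lowers $z$ by $\kappa D/\tau$ and lowers $u$ by $\big(\frac1{m-1}-1_{\{\beta=b\}}\big)D/\tau$. It does not cross either of the lines $z=u$ and $z=u+t$. Using Taylor's theorem on $\mathcal G$, and the Lipschitz bound elsewhere, we get for $D>0$
$$f_a(S)-f_a(S')=\frac D\tau\Big[1_{\mathcal G}\Big(\kappa f_z+\Big(\frac1{m-1}-1_{\{\beta=b\}}\Big)f_u\Big)+O(\omega)\Big],$$
where $\omega=\min\{1,\,1_{\mathcal G^c}+(1+z)/\tau\}$.

Substitute this in (5), and use $T_{a\beta}=s^2(1+O(\Delta))$. The coefficients of $f_u$ sum to zero over $\beta\ne a$, and $(m-1)\kappa/m=1$. Hence
$$E[zf]=E[1_{\mathcal G}f_z]+O(E\Delta+E\omega).$$
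Since $Ez\lesssim\sqrt L$, the error is $O(\varepsilon)$. By (4),
$$P(X>\tau t)=Eq(u)+O(\varepsilon).$$

By Proposition 1(b), $P(X^*>\tau t)=Eq(u^*)$. Proposition 4 applies to $\tau u$, regarded as $\rho_2$ minus the average of the $m-1$ smallest coordinates. It gives a coupling with $\|u-u^*\|_2\lesssim L/s$. Moreover,
$$|q(u)-q(u^*)|\lesssim\frac{|u-u^*|}{1+u^*}.$$
This follows from (3) if $|u-u^*|\le(1+u^*)/2$, and from $0\le q\le1$ otherwise. By Cauchy–Schwarz and Proposition 1(a), $|Eq(u)-Eq(u^*)|\lesssim(L/s)/\sqrt L=\varepsilon$. The case $y=0$ is covered by Proposition 3. ∎

It remains to deal with $Y$, which matters only when it is near or above zero. Call $m$ *small* if $m\le s^{1/60}$, and *large* otherwise.

For small $m$ we use Bentkus's theorem [3], in the form of [14, Theorem 1.1]. If independent centred vectors $\xi_i\in\mathbf R^d$ have a sum with identity covariance, then the law of the sum differs from the standard normal law by at most $(42d^{1/4}+16)\sum_iE|\xi_i|^3$ on every measurable convex set. A direct application would lose a power of $m$. We recover it by using half of the candidates at a time.

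**Proposition 6.** Let $m$ be small, and let $\mathcal K$ be a convex Borel subset of $\{x:x_\beta\le s\text{ for all }\beta\ne1\}$. Then
$$|P(S\in\mathcal K)-P(S^*\in\mathcal K)|\lesssim m^{-24}/s .$$

*Proof.* Divide the candidates into halves $C_1,C_2$ of sizes $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$. Write $S=S^0+S^1+S^2$, where $S^0$ is constant on each half, and $S^i$ is supported on $C_i$ with sum zero. Decompose $S^*=G^0+G^1+G^2$ in the same way, independently of $S$. We replace $S^1$, $S^2$ and $S^0$ by their normal counterparts, in that order. A half with one member requires no replacement.

Let $\mathcal F$ record the set of positions occupied by $C_1$ on each ballot. Given $\mathcal F$, the vector $S^0$ is known, and $S^1$ and $S^2$ are independent. Each $S^i$ is then a sum of independent centred vectors of length at most $\sqrt m$. Its covariance is $s_i^2$ times the identity on its subspace, where $s_i^2$ is the average of $T_{\alpha\beta}$ over distinct $\alpha,\beta\in C_i$.

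By Bentkus's theorem and a total variation comparison of two normal laws, the conditional law of $S^i$ differs from that of $G^i$ on convex sets by at most
$$\delta_i=C\big(m^2/s+m|s_i^2/s^2-1|\big).$$
(This is trivial if $s_i^2<s^2/2$.) By Proposition 2, $\|\delta_i\|_2\lesssim m^2/s$. The one-dimensional Berry–Esseen theorem gives an error $O(m/s)$ on intervals for $S^0$. Thus $S$ and both intermediate vectors are within $O(m^2/s)$ of $S^*$ on convex sets.

Next we record a normal estimate. Take a block of at least $\lfloor m/2\rfloor$ coordinates of $Z$. The probability that all but at most three specified ones exceed the block average by at most 1 is $\lesssim e^{-cm}$. Indeed, either the average exceeds 1, or all those coordinates are at most 2.

When we replace $S^i$, condition on $\mathcal F$ and on the coordinates in the other half. The replacement has no effect unless all those coordinates, except possibly that of candidate 1, are at most $s$. This convex event has probability $\lesssim e^{-cm}+m^2/s$. By Cauchy–Schwarz, each of the first two replacements costs
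$$\lesssim(m^2/s)(e^{-cm}+m^2/s)^{1/2}\lesssim m^{-24}/s .$$

For the last replacement, consider $P(x+G^1+G^2\in\mathcal K)$ as a function of $x$ on the line containing $S^0$. By Prékopa's theorem [11], that marginals of log-concave functions are log-concave, its upper level sets are intervals. It is also $\lesssim e^{-cm}$, because $x$ is non-negative on one of the halves. So this replacement costs $\lesssim e^{-cm}m/s$. ∎

**Corollary 7.**

(a) Let $R\subset\mathbf R^2$ be closed and convex, with $R\cap\{y\le0\}=\{x\le x_0,\ y\le0\}$ for some $x_0$. Then
$$|P((X,Y)\in R)-P((X^*,Y^*)\in R)|\lesssim\varepsilon .$$

(b) If $m$ is large, then $P(Y>0)+P(Y^*>0)\lesssim\varepsilon$.

(c) If $m$ is small, $0\le\lambda\le1$, $\ell\ge1$ and $t\in\mathbf R$, then
$$P\big(|\lambda X+(1-\lambda)Y-t|\le\ell,\ Y\ge-s\big)\lesssim\ell m^{-22}/s .$$

*Proof.* For (b), apply Proposition 4 to $\rho_2$ minus the average coordinate. By Proposition 1(a) and Chebyshev's inequality, both probabilities are $\lesssim\exp(-cm^{1/3})+\varepsilon^2\lesssim\varepsilon$.

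For (a), write
$$1_R=1_{\{x\le x_0\}}+1_{R\cap\{y>0\}}-1_{\{x\le x_0,\,y>0\}}.$$
Theorem 5 handles the first term, and (b) handles the others when $m$ is large. When $m$ is small, split each of the last two events according to the identities of the two leaders, breaking ties by index. This gives fewer than $m^2$ convex sets, and Proposition 6 applies to each after relabelling.

For (c), take a union over the two leaders, say candidates 1 and 2. The event then lies in
$$\{|\lambda x_1-x_2-t|\le\ell,\ x_\beta\le s\text{ for }\beta\ne1\}.$$
Condition $S^*$ on its component orthogonal to $e_2-e_3$. This shows that the normal probability of the set is $\lesssim(\ell/s)P(S^*_\beta\le s\text{ for }\beta\ge4)\lesssim\ell e^{-cm}/s$. Now apply Proposition 6. ∎

## 3. Approximating the manipulation problem by a linear program

We now compare $MCS$ with $Q(X,Y)$. The argument has four steps.

- The first two constraints of (1) are necessary for manipulation (Proposition 8).
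- When suitable voters are plentiful, they are sufficient up to a few points (Proposition 9).
- For small $m$, the supply of voters is a limitation only for very large coalitions (Cases 1 and 2 of Theorem 10).
- For large $m$, only the margin matters, and the best available voters can be recruited (Case 3).

Let $R_k=\{(x,y):Q(x,y)\le k\}$, a closed convex set. Put $d=\min_i(w_i-w_{i+1})\le1/(m-1)$, and define
$$\nu(y)=\bar N\cdot\#\{i<j:w_i-w_j\le y\},\qquad\Gamma(k)=\int_0^1\min\{k,\nu(y)\}\,dy .$$
Filling the variables of (1) in increasing order of $w_i-w_j$ shows that
$$R_k\cap\{y\le0\}=\{x\le\Gamma(k),\ y\le0\}.\tag{6}$$
We shall also need
$$\nu(y)\ge ny/16\qquad(4/m\le y\le1).\tag{7}$$
To see this, take an integer $1\le r\le my/4$. Since $\sum_i(w_i-w_{i+r})\le r$, at least $m-r-r/y\ge m/2$ of these differences are at most $y$. There are at least $my/8$ choices of $r$, and (7) follows. Consequently
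$$0\le k-\Gamma(k)\le k(4/m+16k/n),\qquad \Gamma(k)=(1-d)k\ \text{ if }k\le\bar N.\tag{8}$$

The next two propositions build on Theorem 9 and Corollary 10 of [13]. The two inequalities, and the exchanges with the first and last candidates, come from there. Recruiting the members one at a time removes the dependence on $m!$.

**Proposition 8.** Suppose a coalition manipulates in favour of $\beta$, and $z_{ij}$ of its members sincerely rank $\beta$ $i$th and $a$ $j$th. Then the first two constraints of (1) hold with $(x,y)=(X,Y)$.

*Proof.* Such a member can raise $\beta$ by at most $1-w_i$ and lower $a$ by at most $w_j$. Candidate $\beta$ starts no higher than $b$, and must finish at least level with $a$ and with the average score 0. ∎

An *$i$-class* is the set of voters who rank $b$ $i$th and $a$ $(i+1)$st and have prescribed first and last choices, consistent with these positions. Candidates other than $a$ and $b$ will be called *outsiders*.

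**Proposition 9.** Suppose that $S_a\ge S_b$ and that all outsiders score less than $b$. Let $z_1,\dots,z_{m-1}$ be non-negative integers with sum $K$ such that
$$\sum_i(1-w_i+w_{i+1})z_i>X,\qquad\sum_i(1-w_i)z_i>Y+1 .$$
If every $i$-class with $z_i>0$ contains at least $K$ voters, then $K$ voters from these classes can make $b$ the sole winner.

*Proof.* We shall recruit $z_i$ members from $i$-classes. Every member exchanges $b$ with her first choice, so $b$ finishes with a score $B>1$.

Designate a minimal set of members who also exchange $a$ with their last choice, such that $a$ finishes below $B$. The first inequality shows that such a set exists. If it is empty, no outsider gains and we are done.

Otherwise minimality shows that $a$ finishes with at least $B-1>0$, and that designated members have $i\le m-2$. The combined score of $a$ and $b$ is non-negative at the start and at the finish. Order the members so that those who increase it act first. It is then non-negative throughout, so at every stage some outsider has a score of at most 0.

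Recruit the members in this order, choosing each designated member from a class which ranks such an outsider last. An outsider who gains points then has a score of at most $1<B$. The other outsiders remain below $S_b\le B$. ∎

**Theorem 10.** For every $k\ge0$, the events $\{MCS\le k\}$ and $\{(X,Y)\in R_k\}$ differ by an event of probability $\lesssim\varepsilon$.

*Proof.* By Proposition 3 we may assume that $\rho_1(S)>\rho_2(S)>\rho_3(S)$. Let $N_{ij}^{\beta\alpha}$ be the number of voters who rank $\beta$ $i$th and $\alpha$ $j$th. Its mean is $\bar N$.

Put $k_1=n/(2m^4)\le\bar N$. Over all ordered pairs of candidates there are at most $m^5$ classes, each of probability at least $m^{-4}$. When $m$ is small, we may therefore assume that every class contains at least $k_1$ voters. By Chernoff's bound, the exceptional probability is at most $m^5e^{-n/(8m^4)}\lesssim\varepsilon$.

*Case 1: $m$ is small and $k\le k_1$.* The upper bounds in (1) are inactive, so $MCS\le k$ implies $(X,Y)\in R_k$ by Proposition 8.

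Conversely, suppose $(X+3,Y+3)\in R_k$. Take a basic optimal solution using only the variables $z_{i,i+1}$. At most two are non-zero, so rounding them down loses less than 2 in each constraint. Proposition 9 gives $MCS\le k$.

It remains to bound the probability that $(X,Y)\in R_k$ but $(X+3,Y+3)\notin R_k$. If $Y\le-3$, then (6) confines $X$ to an interval of length 3, and Proposition 3 applies.

For $Y>-3$, observe that $R_k$ consists of the points lying coordinatewise below the convex hull of $m$ points. It is therefore an intersection of at most $m+1$ half-planes $\lambda x+(1-\lambda)y\le t$ with $0\le\lambda\le1$. For one of these, $\lambda X+(1-\lambda)Y$ is within 3 of $t$. Corollary 7(c) completes this case.

*Case 2: $m$ is small and $k>k_1$.* Put $p=1-w_{m-1}$ and
$$\xi=1+n^{-1/2}\max|N_{ij}^{\beta\alpha}-\bar N| ,$$
the maximum being over all pairs of candidates and of positions. Then $\|S\|_\infty\le m^2\xi\sqrt n$. By Hoeffding's inequality we may assume $\xi\le\log n$. If $p>1/2$, the choice $z_{m-1,m}=k_1$ shows that $(X+3,Y+3)\in R_{k_1}$, so both events hold by Case 1. Assume then that $p\le1/2$.

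Let $t$ be the maximum of $\sum(1-w_i)z_{ij}$ subject to $0\le z_{ij}\le\bar N$ and $\sum z_{ij}\le k$. Thus $t\ge pk_1$. Replacing the bounds $\bar N$ by the actual counts changes this maximum by at most $A:=pm^2\xi\sqrt n$. So each of the two events implies $Y\le t+A$.

Conversely, suppose $Y\le t-2-CA$, with $C$ sufficiently large. Put $K=\lfloor2X\rfloor+1\le k_1$. Among voters who prefer $b$ to $a$ but do not rank $b$ first, take the $\lfloor k\rfloor-K$ who can raise $b$ most, or all of them if there are fewer. Let each exchange $b$ with her first choice. This raises $b$ by at least $t-A-p(K+1)>Y+1$, and raises nobody else.

If $b$ has not yet overtaken $a$, apply Proposition 9 to the new scores with $z_1=K$. This is possible because $w_2\ge1/2$ and the 1-classes have not been used. Hence $MCS\le k$. The same allocation with fractional variables shows that $(X,Y)\in R_k$.

The events can thus differ only if
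$$|Y-t|\le2+CA\le2+Cm^6\xi t/\sqrt n .$$
The coefficient of $t$ is below $1/2$. It follows that $Y\ge-2$ and $t\le2|Y|+4\lesssim m^2\xi\sqrt n$, and hence that $|Y-t|\lesssim m^8\xi^2$.

Put $\ell_j=Cm^8(j+1)^2$. We must bound the sum over $j\ge1$ of
$$\pi_j=P(|Y-t|\le\ell_j,\ Y\ge-2,\ \xi\ge j).$$
Corollary 7(c) gives $\pi_j\lesssim\ell_jm^{-22}/s$.

For a second bound, split the voters into two halves. If $\xi\ge j$, then in one half some count deviates from its mean by at least $(j-1)\sqrt n/2$. This has probability $\lesssim m^4e^{-cj^2}$. Given that half, the Berry–Esseen theorem for the other half shows that any specified score lies within $\ell_j$ of $-t$ with probability $\lesssim\ell_j/s$. Hence $\pi_j\lesssim\ell_jm^5e^{-cj^2}/s$.

The geometric mean of the two bounds gives $\sum_j\pi_j\lesssim1/s$.

*Case 3: $m$ is large.* By (6) and Corollary 7(b), we may replace the second event by $\{X\le\Gamma(k)\}$. Since $\Gamma$ is 1-Lipschitz, Proposition 3 allows us to assume that $k$ is an integer. Note that $m^{-60}\le\varepsilon$.

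Put $k_0=\lceil C_0\varepsilon^{-1}\log(1/\varepsilon)\rceil$. Then $k_0\lesssim s\log s$, so (8) gives $\Gamma(k)\ge k/2$ for $k\le k_0$. For a suitable absolute $C_0$, Theorem 5 and Proposition 1(b) give $P(X>\Gamma(k_0))\lesssim\varepsilon$. Both events increase with $k$, so it suffices to treat $k\le k_0$.

For a voter who prefers $\beta$ to $\alpha$, call $\sigma_v(\beta)-\sigma_v(\alpha)$ her *cost*. She can reduce the lead of $\alpha$ over $\beta$ by one minus her cost, and by no more. Let $N^{\beta\alpha}(y)$ count such voters with cost at most $y$. It is binomial with mean $\nu(y)$.

Put $J=72$. Put $r=\lceil100(k/m+L)\rceil$ if $m\le s^3$, and $r=126$ otherwise. The *pool* of $(\beta,\alpha)$ consists of the $k+Jr$ cheapest voters who prefer $\beta$ to $\alpha$, or all such voters if there are fewer. Equal costs are ordered by index. We claim that with probability $1-O(\varepsilon)$:

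1. $|N^{\beta\alpha}(y)-\nu(y)|\lesssim\sqrt{\nu(y)L}+L$ for all $\alpha,\beta,y$;
2. in each pool, each candidate other than $\alpha$ is ranked last by at most $r$ members;
3. $\rho_2(S)-\rho_J(S)>r$.

Claim 1 follows from Bernstein's inequality, applied to at most $m^4$ binomial variables.

For claim 2, condition on all the positions of $\alpha$ and $\beta$. Each count is dominated by a binomial variable with mean $\mu=(k+Jr)/(m-2)$. If $m\le s^3$, then $\mu\le r/6$, and the count reaches $r$ with probability at most $2^{-r}\le m^{-63}$. If $m>s^3$, then $\mu\le m^{-1/2}$, and the probability is at most $\mu^r\le m^{-63}$. There are at most $m^3$ counts.

Claim 3 follows from Proposition 3 if $m>s^3$. Otherwise $L\le3\log s$. Apply Proposition 4 to $\rho_2-\rho_J$, followed by Chebyshev's inequality and Proposition 1(c):
$$P(\rho_2(S)-\rho_J(S)\le r)\lesssim\varepsilon+(\varepsilon r+L\sqrt\varepsilon)^{70}\lesssim\varepsilon .$$
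The last step holds because $\varepsilon r+L\sqrt\varepsilon\lesssim s^{-1/70}$.

Assume claims 1–3. If $MCS\le k$, then for some $\beta$
$$X\le\int_0^1\min\{k,N^{\beta a}(y)\}\,dy .\tag{9}$$

In the other direction, take the pool of $(b,a)$. Discard the members whose last choice is an outsider among the $J-1$ leaders. At most $Jr$ are discarded. Recruit the $k$ cheapest who remain, or all of them if there are fewer. Let each exchange $b$ with her first choice and $a$ with her last. By claims 2 and 3, no outsider reaches the original score of $b$. So $MCS\le k$ provided
$$X<\int_0^1\min\{k,(N^{ba}(y)-Jr)^+\}\,dy .\tag{10}$$

Compare each integrand in (9) and (10) with $\min\{k,\nu(y)\}$. By claim 1 and $r\lesssim k/m+L$, they agree when $y<d$, and also when $\nu(y)\ge C_1(k+L)$ for a suitable absolute $C_1$. Elsewhere they differ by $\lesssim\min\{k,\sqrt{kL}+k/m\}$. By (7), the set where they can differ has measure $\lesssim1/m+(k+L)/n$. It is empty if $\bar N\ge C_1(k+L)$.

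If $k<L$, each integral therefore differs from $\Gamma(k)$ by $\lesssim k(1/m+L/n)\lesssim1+\varepsilon k$. If $k\ge L$ and the set is non-empty, then $1/m\lesssim\sqrt{k/n}$, and the difference is
$$\lesssim\sqrt{k/n}\,\big(\sqrt{kL}+k\sqrt{k/n}\big)\lesssim\varepsilon k+\varepsilon^2k^2 .$$

Thus the two events can differ only if $|X-\Gamma(k)|\le C(1+\varepsilon^2k^2)$. For $k\le k_0$, this interval lies above $k/4-C$. By Theorem 5 and Proposition 1(b), its probability is $\lesssim\varepsilon+\varepsilon(1+\varepsilon^2k^2)e^{-c\varepsilon k}\lesssim\varepsilon$. ∎

## 4. The distribution of the minimum manipulating coalition size

We now drop the assumption that $\varepsilon$ is small. Write $G(k)=P(Q(X^*,Y^*)\le k)$.

**Theorem 11.** There are absolute constants $c,C>0$ such that, for every $m\ge3$, every $n\ge1$ and every score vector $w$,
$$c\min\{1,\varepsilon\}\le\sup_{k\ge0}|P(MCS\le k)-G(k)|\le C\varepsilon .$$

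*Proof.* The upper bound is trivial for $\varepsilon>\varepsilon_0$. Otherwise it follows from Theorem 10, (6) and Corollary 7(a).

For the lower bound, $P(MCS\le1/2)=0$, so it suffices to show that $G(1/2)\gtrsim\min\{1,\varepsilon\}$. We have $\nu(1/2)\ge1/42$, by (7) if $m\ge8$, and because $d\le1/2$ if $m\le7$. Hence $\Gamma(1/2)\ge1/84$.

There is an absolute $c'>0$ with $P(u^*\ge c'\sqrt L)\ge c'$. This follows from Proposition 1(a) for all but finitely many $m$, and from $u^*>0$ almost surely for the rest.

Let $t=c''\min\{1/s,1/\sqrt L\}$, with $c''$ so small that $\tau t\le1/84$ and $t\le c'\sqrt L$. If $u^*\ge c'\sqrt L$ and $X^*\le\tau t$, then $z^*\le2u^*$, so $Y^*\le0$ and $(X^*,Y^*)\in R_{1/2}$. By Proposition 1(b),
$$G(1/2)\ge c'\big(1-e^{-c't\sqrt L}\big)\gtrsim\min\{1,\varepsilon\}.\qquad∎$$

*Remark.* As in the classical Berry–Esseen theorem, the lower bound reflects discreteness. It applies equally to $g_w(k/\sqrt n)$, which is at least $G(k)$.

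We next return to the formula of Pritchard and Wilson. Let
$$\mathcal D(k)=|P(MCS\le k)-g_w(k/\sqrt n)| .$$

**Corollary 12.**

(a) $\mathcal D(k)\lesssim\varepsilon$ for $k\le n/(m(m-1))$.

(b) For all $k$, both $\mathcal D(k)$ and $|P(MCS\le k)-P(X^*\le k)|$ are $\lesssim\varepsilon+1/m$.

(c) For fixed $m$ and $w$, $\sup_k\mathcal D(k)$ is of order exactly $n^{-1/2}$.

(d) For Borda's rule and for all approval rules, including plurality and anti-plurality, $\sup_k\mathcal D(k)\lesssim\varepsilon$ uniformly in $m$.

*Proof.* We may assume $\varepsilon\le\varepsilon_0$. The programs defining $Q$ and $Q_0$ agree when $Q_0\le\bar N$ or $Q_0=\infty$. This gives (a), and also
$$|G(k)-g_w(k/\sqrt n)|\le P(\bar N<Q_0(X^*,Y^*)<\infty).\tag{11}$$
For fixed $m$ and $w$, a finite value of $Q_0$ is at most a constant times $\|S^*\|_\infty$. So (11) is exponentially small in $n$, which proves (c).

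For (b) we may assume $m\ge16$. The event $Y^*>0$ has probability $\lesssim1/m$. Outside it, the events $Q\le k$, $Q_0\le k$ and $X^*\le k$ read $X^*\le\Gamma(k)$, $X^*\le(1-d)k$ and $X^*\le k$. For $k\le n/64$, (8) and Proposition 1(b) give
$$P(\Gamma(k)<X^*\le k)\lesssim\varepsilon k\Big(\frac1m+\frac kn\Big)e^{-c\varepsilon k}\lesssim\frac1m+\frac1{\varepsilon n}\lesssim\frac1m+\varepsilon .$$
For larger $k$, use $P(X^*>n/128)\lesssim1/(\varepsilon n)$.

For the rules in (d), a finite value of $Q_0(X^*,Y^*)$ is at most $2X^*$, by the explicit formulae in [13, Section 4]. If $m$ is small, (11) is therefore $\lesssim e^{-c\varepsilon\bar N}\lesssim\varepsilon$.

If $m$ is large, then $P(Y^*>0)\lesssim\varepsilon$. These rules have $\nu(d)\gtrsim n/m$, so (7) extends to $\nu(y)\gtrsim ny$ on $[d,1]$. Hence $(1-d)k-\Gamma(k)\lesssim k^2/n$, and the calculation for (b) goes through without the term $1/m$. ∎

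*Remark.* The upper bounds in (1) cannot be omitted from Theorem 11, as two examples show.

First take $w=(1,1-1/n,0)$. Then $g_w(v)\to1$ as $v\to\infty$. But no losing candidate can be raised by more than one point, so $MCS=\infty$ whenever $Y>1$. This event has probability tending to $1/2$.

Second, take $w_1=w_2=1$ with the remaining steps equal, and let $m\approx n^{1/3}$ and $k\approx1/\varepsilon$. Then $d=0$, but $k-\Gamma(k)\gtrsim k/m$. The formula in the proof of Proposition 1(b) shows that $X^*$ has density $\gtrsim\varepsilon$ on $[k/2,k]$. So $\mathcal D(k)\gtrsim n^{-1/3}$, which is far larger than $\varepsilon$.

The error in Theorem 11 is small enough to give relative estimates for small coalitions. Let $e_m=E\rho_1(Z)$, which is of order $\sqrt L$. When $k\to\infty$, the following result identifies the constant in Xia's estimate [17] for positional rules under IC.

**Corollary 13.** For $1\le k\le1/\varepsilon$, with an absolute implied constant,
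$$P(MCS\le k)=\frac{(1-d)\,e_m\,k}{s}\Big(1+O\Big(\frac1k+\varepsilon k\Big)\Big).$$

*Proof.* For $0\le t\le1$ we have $1-q_t(u)=tH(u)+O(t^2(1+u)^2)$. By Proposition 1(b), $EH(u^*)=Ez^*=\tau e_m/s$. Hence
$$P(X^*\le\Gamma(k))=e_m\Gamma(k)/s+O(\varepsilon^2k^2).$$

This differs from $G(k)$ by at most $P(X^*\le k,\ Y^*>0)$. That event implies $\tau u^*<k$. Since $\tau u^*\ge(\rho_2(S^*)-\rho_3(S^*))/2$, Proposition 1(c) gives $P(\tau u^*<k)\lesssim\varepsilon k$. Given such a value of $u^*$, the probability that $X^*\le k$ is also $\lesssim\varepsilon k$.

By (8), $\Gamma(k)=(1-d)k(1+O(\sqrt{k/n}))$, since $1/m\lesssim\sqrt{k/n}$ whenever $k>\bar N$. Finally $\sqrt{k/n}\le1/k+k^2/n\le1/k+\varepsilon k$, and Theorem 11 adds an error $O(\varepsilon)$. ∎

With many candidates, the shape of the distribution no longer depends on the rule.

**Corollary 14.** Let $m\to\infty$, with $n$ and $w$ depending on $m$ in any way such that $n\sigma_w^2/\log m\to\infty$. Then
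$$P\Big(MCS\le y\,\sigma_w\sqrt{\frac n{2\log m}}\Big)\to1-e^{-y}\qquad(y\ge0).$$

*Proof.* By Corollary 12(b) we may replace $MCS$ by $X^*$. Since $u^*/\sqrt{2L}\to1$ in probability and $H(u)/u\to1$ as $u\to\infty$, we have $q_{y/\sqrt{2L}}(u^*)\to e^{-y}$ in probability. Now use Proposition 1(b) and $\tau/(\sigma_w\sqrt n)\to1$. ∎

The growth condition cannot be weakened. If it fails along a subsequence, the rescaled variable is bounded away from zero there, and so cannot have an exponential limit.

## 5. Comparing the positional rules

Corollary 14 reduces the comparison of rules with many candidates to a comparison of the numbers $\sigma_w$.

| Rule | Scale of $MCS$ | Range of validity |
|---|---|---|
| $\lfloor m/2\rfloor$-approval | $\sqrt{n/(8\log m)}$ | $n/\log m\to\infty$ |
| Borda | $\sqrt{n/(24\log m)}$ | $n/\log m\to\infty$ |
| plurality, anti-plurality | $\sqrt{n/(2m\log m)}$ | $n/(m\log m)\to\infty$ |

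The advantage of $\lfloor m/2\rfloor$-approval was observed in [12, 13], in the limit $n\to\infty$ with $m$ fixed. It can now be stated for finite elections, against every positional rule and at every coalition size.

**Proposition 15.** Let $w'$ be the $\lfloor m/2\rfloor$-approval rule. For all $m$, $n$, $w$ and $k$,
$$P_{w'}(MCS\le k)\le P_w(MCS\le k)+C\Big(\frac1m+\frac1{\sigma_w}\sqrt{\frac{\log m}n}\Big).$$

*Proof.* The variance is a convex function on $[0,1]^m$, so it is maximized at a vertex. Hence $\sigma_w\le\sigma_{w'}$. Since $X^*=s(\rho_1(Z)-\rho_2(Z))$, the probability $P(X^*\le k)$ is smallest for $w'$. Apply Corollary 12(b) to both rules. ∎

## 6. Conclusions

The linear program of Pritchard and Wilson, with the expected supply of voters added as a constraint, describes coalitional manipulation of all positional rules under IC. The approximation holds simultaneously for all coalition sizes if and only if $n\sigma_w^2/\log m\to\infty$, and its error is determined up to an absolute constant.

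For a bounded coalition, and in particular for a single manipulator, the error is of the same order as the main term in Corollary 13. An exact constant there would have to take account of the tie-breaking rule and the arithmetic of $w$, and we have not determined it. The proofs also rely on the invariance of IC under transpositions on a single ballot, so other models of voter behaviour would require further ideas.

## References

[1] L. Ambrosio, N. Gigli and G. Savaré, *Gradient flows in metric spaces and in the space of probability measures*, Birkhäuser, 2005.

[2] P. M. Aronow and P. Lopatto, *Optimal central limit theorem for bounded random variables in high dimensions*, arXiv:2609.07067.

[3] V. Bentkus, *A Lyapunov-type bound in $\mathbf R^d$*, Theory of Probability and Its Applications 49 (2005), 311–323.

[4] E. Bolthausen, *An estimate of the remainder in a combinatorial central limit theorem*, Z. Wahrscheinlichkeitstheorie verw. Gebiete 66 (1984), 379–386.

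[5] T. Bonis, *Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem*, Probability Theory and Related Fields 178 (2020), 827–860.

[6] P. Dey and Y. Narahari, *Asymptotic collusion-proofness of voting rules: the case of large number of candidates*, arXiv:1305.5053.

[7] F. Durand, É. de Panafieu and G. Perarnau, *Super Condorcet winners and limit coalitional manipulability of IRV*, arXiv:2605.23742.

[8] X. Fang and Y. Koike, *From $p$-Wasserstein bounds to moderate deviations*, arXiv:2205.13307.

[9] A. Gibbard, *Manipulation of voting schemes: a general result*, Econometrica 41 (1973), 587–601.

[10] E. Mossel, A. D. Procaccia and M. Z. Rácz, *A smooth transition from powerlessness to absolute power*, Journal of Artificial Intelligence Research 48 (2013), 923–951.

[11] A. Prékopa, *On logarithmic concave measures and functions*, Acta Scientiarum Mathematicarum (Szeged) 34 (1973), 335–343.

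[12] G. Pritchard and A. Slinko, *On the average minimum size of a manipulating coalition*, Social Choice and Welfare 27 (2006), 263–277.

[13] G. Pritchard and M. C. Wilson, *Asymptotics of the minimum manipulating coalition size for positional voting rules under IC behaviour*, arXiv:math/0702752.

[14] M. Raič, *A multivariate Berry–Esseen theorem with explicit constants*, Bernoulli 25 (2019); arXiv:1802.06475.

[15] M. A. Satterthwaite, *Strategy-proofness and Arrow's conditions*, Journal of Economic Theory 10 (1975), 187–217.

[16] C. Stein, *Approximate computation of expectations*, Institute of Mathematical Statistics, 1986.

[17] L. Xia, *The impact of a coalition: assessing the likelihood of voter influence in large elections*, arXiv:2202.06411.
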